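\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\RP}{{\mathbb R}{\mathrm P}}
\newcommand{\sX}{{\mathsf X}}
\newcommand{\sZ}{{\mathsf Z}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\co}{\colon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
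\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Alternating links, antipodal symmetry, and ribbon rational balls]
{Alternating links, antipodal symmetry, \\ and ribbon rational balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57K10 (primary), 57K40, 57M12, 57R90 (secondary)}
\keywords{alternating link, branched double cover, cubiquitous lattice, rational homology ball, ribbon cobordism, twisted signature}

\begin{document}

\begin{abstract}
Greene and Owens conjectured that a condition on flow lattices, called cubiquity, decides whether there is a ribbon cobordism between the branched double covers of two alternating links. We disprove this conjecture. We construct infinitely many alternating links whose branched double covers bound rational homology balls, so that their lattices are cubiquitous, but for which every such ball needs a 3-handle. In fact, the boundary never carries all of the mod 2 first homology of the ball. The links have five components and are symmetric under the antipodal map. The obstruction comes from two-dimensional representations whose images are finite 2-groups.
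\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the rational homology balls bounded by branched double covers of alternating links, and the handles needed to build them.

Greene and Owens \cite{GO} proposed that the lattice of integer flows on the Tait graph governs two things: whether such a ball exists, and whether two such covers are related by a ribbon cobordism. We show that the second proposal fails, already when one of the two links is the unknot.

\vspace*{3mm} \noindent
{\bf Rational balls and cubiquitous lattices.}
Lisca \cite{Lisca} used Donaldson's theorem to determine which lens spaces bound rational homology balls, and all the balls in his classification can be built without 3-handles. Lens spaces are the branched double covers of two-bridge links. For a general non-split alternating link $L$, work of Greene and Jabuka \cite{GJ} gives a necessary condition for the branched double cover $\Si(L)$ to bound. Namely, the flow lattice $\La(L)$ must be \textit{cubiquitous}, which means that it embeds in some $\ZZ^n$ so as to meet every unit cube. Greene and Owens conjectured that this condition is sufficient \cite[Conjecture 2]{GO}.

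They also studied \textit{ribbon cobordisms}, the rational homology cobordisms built from 1- and 2-handles \cite{DLVW}. They proved that a ribbon cobordism from $\Si(L)$ to $\Si(L')$ forces a cubiquitous embedding of $\La(L')$ in $\La(L)\oplus \ZZ^n$ \cite[Theorem 4]{GO}, and they conjectured the converse \cite[Conjecture 6]{GO}, which they describe as a very optimistic strengthening of their first conjecture. We call it the \textit{ribbon conjecture}. It predicts in particular that if $\Si(L')$ bounds a rational homology ball, then it bounds one with no 3-handles.

Greene and Owens verified this prediction when $\La(L')$ has the largest determinant that cubiquity allows \cite[Theorem 3]{GO}. Ribbon cobordisms between lens spaces were classified by Huber \cite{Huber}, and Owens and Swenton \cite{OS} found ribbon discs for several hundred thousand alternating knots with an algorithm guided by lattice embeddings. Cubiquity has also been applied to closed 3-braids \cite{BS} and to connected sums of torus links \cite{CSSSZ}. Outside the alternating setting, 3-handles are known to be necessary. The Brieskorn sphere $\Si(2,3,7)$ bounds a rational homology ball \cite{FS}, and its Rokhlin invariant rules out one without 3-handles.

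\vspace*{3mm} \noindent
{\bf Symmetry and signatures.}
Our argument draws on two established methods. The first is due to Kawauchi \cite{Kawauchi}, who built rational homology balls from twisted interval bundles over quotients by orientation reversing involutions. His construction was applied to branched covers in \cite{AMMMPS}. We use a version in which the involution has two fixed points.

The second is the method of Casson and Gordon \cite{CG}, in which the twisted signatures of a 3-manifold are bounded in terms of the homology of a filling. The estimate we need for representations of $p$-groups is of the kind found in \cite{Gilmer, Levine}. The device of making signatures large by modifying a manifold along chosen curves appears in \cite{GL}. Our final contradiction comes from the image of the fundamental class in the homology of a finite nonabelian group. A related obstruction to rational balls with vanishing second homology is the triple torsion linking form of Freedman and Krushkal \cite{FK, Stees}.

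\vspace*{3mm} \noindent
{\bf Summary of results.}
We call a link \textit{antipodal} if it has an odd number of components, each of which avoids $0$ and $\infty$ and is preserved by $v \mapsto -v$. Theorem~\ref{thm-ball} shows that the branched double cover $Y$ of an antipodal link of non-zero determinant bounds a rational homology ball. Alternating antipodal links therefore have cubiquitous lattices.

Our main result is Theorem~\ref{thm-main}. It provides infinitely many alternating antipodal links for which $Y$ bounds no rational homology ball $W$ with $H_1(Y;\ZZ/2)\to H_1(W;\ZZ/2)$ surjective. Corollary~\ref{cor-conjecture} deduces that the ribbon conjecture is false, and that the smaller link in a counterexample can be any alternating knot. We do not settle the weaker Conjecture 2 of \cite{GO}, which our examples satisfy.

The proof compares $W$ with an orientation reversing involution $f$ of $Y$. If the diagram is twisted enough, then signatures force the characters of $W$ of 2-power order to be invariant under $f$. Since $H_2(W;\ZZ)$ has odd order, each pair of mod 2 characters gives rise to a two-dimensional representation of $\pi_1(W)$. When the link has five components, one of these is invariant under $f$ and detects the fixed points of $f$. Theorem~\ref{thm-obstruction} shows that such a representation cannot extend over an oriented 4-manifold.

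\vspace*{3mm} \noindent
{\bf Organisation.}
Section~\ref{section-links} recalls the ribbon conjecture and introduces antipodal links and their twisting. Section~\ref{section-quotient} studies the quotient of $Y$ by $f$, which yields both the rational ball and the obstruction. Section~\ref{section-signatures} contains two estimates for twisted signatures. In Section~\ref{section-main}, we construct the examples, prove the main theorem, and list some questions.

\vspace*{3mm} \noindent
{\bf Conventions.}
Manifolds are smooth and compact, and are oriented unless they arise as quotients by $f$. We write $\FF=\ZZ/2$, and $\mu_q$ for the group of $q$-th roots of unity. If $H_1(M;\ZZ)$ is finite, then $H(M)$ denotes its quotient by the subgroup of elements of odd order. A \textit{character} of $M$ is a homomorphism $H(M)\to U(1)$, so characters always have 2-power order. We also regard characters and elements of $H^1(M;\FF)$ as functions on $\pi_1(M)$.

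\section{Links, lattices and symmetry}\label{section-links}
In this section, we state the ribbon conjecture and describe the links that we will use, together with the homology and symmetry of their branched double covers.

\subsection{Alternating links and cubiquity}
The crossings of a checkerboard coloured diagram on $S^2$ are of two types, A and B. The types are exchanged if we swap the colours. They are also exchanged if we reflect $S^2$ while keeping each overpass an overpass. A connected diagram is alternating exactly when all its crossings have one type. In that case the determinant of the link counts the spanning trees of the black Tait graph, so the link is non-split and its branched double cover is a rational homology sphere.

For a non-split alternating link $L$, let $\La(L)$ be the lattice of integer flows on the black Tait graph of a reduced alternating diagram, coloured as in \cite{GO}. A sublattice of $\La(L)\oplus\ZZ^n$ is \textit{cubiquitous} if it meets $v+\{0,1\}^n$ for every $v\in \La(L)\oplus\ZZ^n$. A lattice is called cubiquitous if it is isometric to a cubiquitous sublattice of some $\ZZ^n$. This is the case in which $L$ is the unknot.

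\begin{theorem}[{\cite{GJ}, \cite[Theorem 1]{GO}}]\label{thm-GJ}
Let $L$ be a non-split alternating link. If $\Si(L)$ bounds a rational homology ball, then $\La(L)$ is cubiquitous.
\end{theorem}

A \textit{ribbon cobordism} from $Y$ to $Y'$ is a rational homology cobordism obtained from $Y\times[0,1]$ by attaching 1- and 2-handles. Turning the handles over shows that $\pi_1(Y')$ surjects onto its fundamental group.

\begin{conjecture}[{\cite[Conjecture 6]{GO}}]\label{conj-ribbon}
Let $L$ and $L'$ be non-split alternating links. If $\La(L')$ is isometric to a cubiquitous sublattice of $\La(L)\oplus\ZZ^n$ for some $n$, then there is a ribbon cobordism from $\Si(L)$ to $\Si(L')$.
\end{conjecture}

\subsection{Arcs and homology classes}
Let $L=K_1\cup\dots\cup K_n$ be a link of non-zero determinant, let $Y=\Si(L)$, and let $\iota$ be the covering involution. Projecting a loop to $S^3$ and taking its linking number with $K_i$ modulo 2 defines a class $x_i\in H^1(Y;\FF)$.

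By an \textit{arc} we mean an embedded arc in $S^3$ that meets $L$ exactly in its endpoints. Its preimage is a knot in $Y$, which we call its \textit{lift} and allow to carry either orientation. For indices $i$ and $j$, possibly equal, set
\[
C_{ij}=\{h\in H(Y) \mid x_k(h)=\de_{ki}+\de_{kj} \text{ for all } k\}.
\]

\begin{lemma}\label{lem-arcs}
\begin{enumerate}
\item The involution $\iota$ acts as $-1$ on $H_1(Y;\ZZ)$.
\item The classes $x_1,\dots,x_n$ span $H^1(Y;\FF)$, and their only relation is $x_1+\dots+x_n=0$.
\item The set $C_{ij}$ is a coset of $2H(Y)$, and it consists of the classes of the lifts of arcs from $K_i$ to $K_j$. These cosets generate $H(Y)/2H(Y)$, and $C_{ii}=2H(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be the quotient of $\pi_1(S^3\sm L)$ by the squares of all meridians, where any conjugate of a meridian counts as a meridian. Then $\pi_1(Y)$ is the subgroup of products of an even number of meridians. Up to free homotopy, the products $mm'$ of two meridians are the lifts of arcs joining the corresponding components.

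Fix $m$. The elements $mm'$ generate $\pi_1(Y)$, and conjugation by $m$ inverts each of them. This conjugation induces $\iota_*$, which proves (1).

Every meridian of the same component as $m'$ has the form $\ga^{-1}m'\ga$ with $\ga\in\pi_1(Y)$. By (1), the element
\[
m\,\ga^{-1}m'\ga=(m\ga^{-1}m)(mm')\ga
\]
has homology class $[mm']+2[\ga]$. Varying $m$ has the same effect, since $mm'=(m'm)^{-1}$. Hence the lifts of arcs from $K_i$ to $K_j$ fill exactly one coset of $2H(Y)$, and $x_k$ takes the value $\de_{ki}+\de_{kj}$ on it. The cosets with $i=1$ and $j=2,\dots,n$ generate $H(Y)/2H(Y)$, and $x_2,\dots,x_n$ are dual to them. Statements (2) and (3) follow.
\end{proof}

\subsection{Antipodal links}
Write $S^3=\RR^3\cup\{\infty\}$, and let $\tau(v)=-v$. This involution reverses orientation and fixes only $0$ and $\infty$.

\begin{definition}
A link $L\subseteq \RR^3\sm\{0\}$ is \textit{antipodal} if it has an odd number of components and $\tau$ preserves each of them.
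\end{definition}

The quotient of $\RR^3\sm\{0\}$ by $\tau$ is $\RP^2\times(0,\infty)$. If $L/\tau$ is in general position there, then radial projection gives a diagram of $L$ on $S^2$ which is preserved by the antipodal map, overpasses included. We call this an \textit{antipodal diagram}.

\begin{example}\label{ex-circles}
Take five great circles of the unit sphere with no three concurrent, and rescale them to lie on spheres of five different radii. The result is an antipodal link $L^0$ with an antipodal diagram of 20 crossings. It is an unlink, so $\Si(L^0)=\#^4(S^1\times S^2)$. \hfill $\Diamond$
\end{example}

\begin{lemma}\label{lem-antipodal}
Let $L$ be an antipodal link, and let $P$ be a plane through $0$ transverse to $L$.
\begin{enumerate}
\item Each component of $L$ meets $P$ in an odd number of antipodal pairs of points.
\item Every antipodal diagram of $L$ is connected, and the antipodal map exchanges its two colours and preserves the types of its crossings.
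\item The two lifts of $\tau$ to $\Si(L)$ are orientation reversing involutions. Each has exactly two fixed points, and these lie over the same point of $\{0,\infty\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A component is the union of a path from some $v\notin P$ to $-v$ and the image of this path under $\tau$. The path crosses $P$ an odd number of times, which proves (1).

Each component projects to an essential loop in $\RP^2$. Any two essential loops meet, so the diagram is connected. By (1), and since the number of components is odd, a generic half-plane in $P$ with $0$ on its boundary meets $L$ an odd number of times. Thus half of a great circle crosses the diagram an odd number of times, and antipodal regions have opposite colours. The antipodal map also reverses the orientation of $S^2$, so it preserves types. This proves (2).

The boundary of the half-plane consists of two rays $R$ and $\tau R$ from $0$ to $\infty$, and it has odd linking number with $L$. The lifts of $R$ and $\tau R$ that start at a given preimage $p$ of $0$ therefore end at different preimages of $\infty$. It follows that the lift $f$ of $\tau$ which fixes $p$ fixes both preimages of $0$ and exchanges those of $\infty$. The other lift $\iota f$ does the opposite. The square of either lift is a covering transformation fixing an unbranched point, so it is the identity.
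\end{proof}

From now on $f$ denotes either one of the two lifts. Near a fixed point it is modelled on the map $-1$ of $\RR^3$.

\subsection{Twisting}\label{subsec-twisting}
Let $D$ be a checkerboard coloured antipodal diagram of $L$, with crossings $e_1,\dots,e_r$ and $\tau e_1,\dots,\tau e_r$. Put $\eta_k=1$ if $e_k$ has type A, and $\eta_k=-1$ otherwise. Let $N=(N_1,\dots,N_r)$ be a list of positive even integers. Replace each $e_k$ by a row of $N_k+\eta_k$ crossings of type A between the same two black corners, and make the antipodal replacement at $\tau e_k$. We denote the resulting diagram by $D(N)$ and its link by $L(N)$.

We describe $Y(N)=\Si(L(N))$ in terms of $Y=\Si(L)$ by the Montesinos trick \cite{Montesinos}. A small ball about $e_k$ lifts to a solid torus $V_k\subseteq Y$, whose core $\ka_k$ is the lift of the radial arc at $e_k$. The antipodal ball lifts to $fV_k$. Let $E$ be the complement of the interiors of these $2r$ solid tori, and let $m_k$ be the meridian of $V_k$. The replacement changes an integer tangle $[\eta_k]$ into $[\eta_k+N_k]$. Hence there is a longitude $\la_k$ of $V_k$ such that $Y(N)$ is the Dehn filling of $E$ along the curves
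\begin{equation}\label{eq-slopes}
m_k+N_k\la_k \quad\text{and}\quad f(m_k+N_k\la_k), \qquad k=1,\dots,r.
\end{equation}
The core of the $k$-th new solid torus is again isotopic to $\la_k$, and we again call it $\ka_k$. It is the lift of an arc joining the two strands of the new row of crossings. The restriction of $f$ to $E$ extends to a lift of $\tau$ on $Y(N)$, which we still call $f$.

\begin{lemma}\label{lem-twisting}
\begin{enumerate}
\item The link $L(N)$ is antipodal, its components correspond to those of $L$, and $D(N)$ is a connected alternating diagram.
\item Suppose $q$ divides every $N_k$, and let $G$ be a finite group of exponent dividing $q$. Then restriction to $E$ identifies $\Hom(\pi_1(Y),G)$ with $\Hom(\pi_1(Y(N)),G)$. There is also an isomorphism $H_1(Y;\ZZ/q)\cong H_1(Y(N);\ZZ/q)$ which preserves each class $[\ka_k]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $N_k$ is even, the replacement does not change how the strands are connected. All crossings of $D(N)$ have type A by Lemma~\ref{lem-antipodal}(2). This proves (1). For (2), a homomorphism $\pi_1(E)\to G$ kills $\la_k^{N_k}$ and $f\la_k^{N_k}$. It therefore kills the curves \eqref{eq-slopes} if and only if it kills all $m_k$ and $fm_k$. In the same way, both homology groups are the quotient of $H_1(E;\ZZ/q)$ by the classes of the $m_k$ and $fm_k$.
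\end{proof}

\section{The quotient by the involution}\label{section-quotient}
In this section, we use the quotient of the branched double cover by $f$ in two ways. We first build a rational homology ball, and then we compute the fundamental classes of invariant representations.

Throughout, $L=K_1\cup\dots\cup K_n$ is an antipodal link of non-zero determinant and $Y=\Si(L)$. Let $p$ and $p'$ be the fixed points of $f$, let $B$ and $B'$ be small invariant open balls about them, and put $Y^\circ=Y\sm(B\cup B')$. We take $p$ as the base point.

\subsection{A rational ball}
The involution $(y,t)\mapsto(f(y),-t)$ of $Y^\circ\times[-1,1]$ is free and preserves orientation. Its quotient $V$ is an oriented 4-manifold which deformation retracts to $Y^\circ/f$. Each boundary sphere of $Y^\circ$ contributes to $\partial V$ a twisted interval bundle over $\RP^2$, which is a punctured $\RP^3$. Thus
\begin{equation}\label{eq-boundary}
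\partial V=Y\,\#\,\RP^3\,\#\,\RP^3 .
\end{equation}

\begin{theorem}\label{thm-ball}
The branched double cover of an antipodal link of non-zero determinant bounds a rational homology ball.
\end{theorem}

\begin{proof}
The rational homology of $V$ is the $f$-invariant part of that of $Y^\circ$. The reduced rational homology of $Y^\circ$ is spanned by $[\partial B]$, and $f$ acts on this sphere with degree $-1$. So $V$ is a rational homology ball. Since $\RP^3\cong-\RP^3$, the sum $\RP^3\#\RP^3$ is trivial in the rational homology cobordism group. By \eqref{eq-boundary}, so is $Y$.
\end{proof}

\subsection{Invariant representations}
A homomorphism $\al\co\pi_1(Y)\to G$ is \textit{invariant} if $\al\circ f_*=\al$. For instance, each class $x_i$ is invariant, because $\tau$ preserves $K_i$.

Let $\overline Y=(Y\sm B')/f$. We have $\pi_1(Y^\circ/f)=\pi_1(Y)\rtimes\ZZ/2$, where the second factor is the fundamental group of $\partial B/f$ and acts by $f_*$. The space $\overline Y$ is obtained from $Y^\circ/f$ by coning off $\partial B/f$. Hence $\pi_1(\overline Y)$ is the quotient of $\pi_1(Y)$ by the relations $\ga=f_*\ga$, and every invariant homomorphism $\al$ descends to a unique homomorphism $\bar\al$ on $\pi_1(\overline Y)$. Let $w\in\pi_1(\overline Y)$ be the class of the essential loop in $\partial B'/f\cong\RP^2$. It is defined up to conjugacy and satisfies $w^2=1$.

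\begin{lemma}\label{lem-class}
Let $\al\co\pi_1(Y)\to G$ be invariant. Then $\al_*[Y]\in H_3(G;\ZZ)$ is the image of the generator of $H_3(\ZZ/2;\ZZ)\cong\ZZ/2$ under the homomorphism $\ZZ/2\to G$ that sends the generator to $\bar\al(w)$.
\end{lemma}

\begin{proof}
Pull $\bar\al$ back along $V\simeq Y^\circ/f\subseteq\overline Y$. On the three summands in \eqref{eq-boundary}, it restricts to $\al$, to the trivial homomorphism, and to the homomorphism given by $\bar\al(w)$. The three resulting classes in $H_3(G;\ZZ)$ add up to zero, and $[\RP^3]$ generates $H_3(\ZZ/2;\ZZ)$.
\end{proof}

To evaluate $\bar\al(w)$, we exhibit a surface bounded by $w$. Choose a plane through $0$ transverse to $L$, and let $P$ be the sphere obtained by adding $\infty$. Its preimage $S\subseteq Y$ is a closed connected orientable surface containing $p$ and $p'$. Since $\tau$ acts on $P$ as a rotation, $f$ preserves the orientation of $S$, and $F=S/f$ is a closed orientable surface. The subsurface $(S\sm B')/f$ is the complement of a disc in $F$. It lies in $\overline Y$, and its boundary is a projective line in $\partial B'/f$. So we may take
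\begin{equation}\label{eq-commutators}
w=[a_1,b_1]\cdots[a_g,b_g],
\end{equation}
where the $a_i$ and $b_i$ are standard generators for this subsurface.

\begin{lemma}\label{lem-cup}
Let $i,j,k$ be distinct, and put $x=x_i+x_j$ and $y=x_i+x_k$. Then
\[
\sum_{s=1}^g\big(\bar x(a_s)\bar y(b_s)+\bar x(b_s)\bar y(a_s)\big)=1 \quad\text{in } \FF .
\]
\end{lemma}

\begin{proof}
The classes $\bar x$ and $\bar y$ determine elements of $H^1(F;\FF)$, and the sum is their cup product. Let $T_l=(P\cap K_l)/\tau$. By Lemma~\ref{lem-antipodal}(1), each $T_l$ has odd cardinality. The map $F\to P/\tau$ is a double cover of a sphere. It is branched over the sets $T_l$ and over the point of $\{0,\infty\}$ that does not lie under $p$.

For a set $T$ of branch points of even cardinality, consider the mod 2 class on the punctured sphere which is non-zero on the small loops about the points of $T$, and zero on those about the other branch points. Its pullback extends to a class $\xi_T\in H^1(F;\FF)$. The assignment $T\mapsto\xi_T$ is additive for symmetric difference. When $T$ has two points, $\xi_T$ is dual to the preimage of an arc joining them. It follows that $\xi_T\cup\xi_{T'}=|T\cap T'|$ modulo 2.

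The mod 2 linking number of a loop in $P$ with $K_i\cup K_j$ counts the points of $P\cap(K_i\cup K_j)$ that it encloses. So $\xi_{T_i\cup T_j}$ pulls back to the restriction of $x$ to $S$. The map $\pi_1(S)\to\pi_1(F)$ is onto because $f$ has a fixed point on $S$, and hence $\bar x=\xi_{T_i\cup T_j}$. Similarly, $\bar y=\xi_{T_i\cup T_k}$. Their cup product is $|T_i|$, which is odd.
\end{proof}

Let $q\geq4$ be a power of 2, and set
\[
\sX=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad
\sZ=\begin{bmatrix}1&\phantom{+}0\\0&-1\end{bmatrix},\qquad
G_q=\{\zeta\,\sX^a\sZ^b \mid \zeta\in\mu_q,\ a,b\in\FF\}.
\]
Since $\sZ\sX=-\sX\sZ$, the set $G_q$ is a finite subgroup of $U(2)$ of exponent $q$. For $x,y\in H^1(M;\FF)$, we say that a homomorphism $\al\co\pi_1(M)\to G_q$ has \textit{type} $(x,y)$ if $\al(\ga)$ is a scalar multiple of $\sX^{x(\ga)}\sZ^{y(\ga)}$ for every $\ga$.

\begin{theorem}\label{thm-obstruction}
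\begin{enumerate}
\item The number of invariant characters of $Y$ is at most $|H(Y)|^{1/2}$.
\item Let $i,j,k$ be distinct, and let $\al\co\pi_1(Y)\to G_q$ be an invariant homomorphism of type $(x_i+x_j,\,x_i+x_k)$. Then $\al_*[Y]\neq0$ in $H_3(G_q;\ZZ)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Two invariant characters $\psi,\psi'$ define an invariant homomorphism to a finite abelian group. It kills $w$ by \eqref{eq-commutators}, so it sends $[Y]$ to zero by Lemma~\ref{lem-class}. View $\psi$ and $\psi'$ as elements of $H^1(Y;\QQ/\ZZ)$, and let $\beta$ be the Bockstein map. The class $\psi\cup\beta\psi'$ is pulled back from this abelian group, so the linking number $\langle\psi\cup\beta\psi',[Y]\rangle$ vanishes. The invariant characters thus form an isotropic subgroup for a non-singular pairing, which proves (1).

In (2), the commutator of $\bar\al(a_s)$ and $\bar\al(b_s)$ is $(-1)^{\bar x(a_s)\bar y(b_s)+\bar x(b_s)\bar y(a_s)}I$, with $x,y$ as in Lemma~\ref{lem-cup}. That lemma and \eqref{eq-commutators} give $\bar\al(w)=-I$. By Lemma~\ref{lem-class}, it remains to show that $H_3(\{\pm I\};\ZZ)\to H_3(G_q;\ZZ)$ is non-zero. For a finite group $G$ there is a natural isomorphism $H^4(G;\ZZ)\cong\Hom(H_3(G;\ZZ),\QQ/\ZZ)$, so it suffices to find a class in $H^4(G_q;\ZZ)$ whose restriction to $\{\pm I\}$ is non-zero. Take the second Chern class of the defining representation. On $\{\pm I\}$ this representation is the sum of two copies of the sign character. Its second Chern class is the square of the generator of $H^2(\ZZ/2;\ZZ)$, which is non-zero.
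\end{proof}

\section{Twisted signatures}\label{section-signatures}
In this section, we recall the $\rho$-invariant and prove two estimates for it. The first measures its growth under twisting. The second bounds it in the presence of a suitable rational ball.

\subsection{The $\rho$-invariant}
Atiyah, Patodi and Singer \cite{APS} associate a real number $\rho(M,\al)$ to a closed 3-manifold $M$ and a representation $\al\co\pi_1(M)\to U(d)$. It is additive under direct sums and disjoint unions, and it changes sign with the orientation. If $M=\partial Z$ and $\al$ extends over $Z$, then
\begin{equation}\label{eq-APS}
\rho(M,\al)=d\,\si(Z)-\si(Z;\al),
\end{equation}
where $\si(Z;\al)$ is the signature of the twisted intersection form.

For a unitary matrix $U$ with eigenvalues $e^{2\pi i\theta_1},\dots,e^{2\pi i\theta_d}$, where $0\leq\theta_j<1$, put
\[
c(U)=\sum_{j=1}^d\theta_j(1-\theta_j).
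\]
This is unchanged by conjugation and inversion, so $c(\al(\ka))$ is defined for any unoriented closed curve $\ka$.

Let $M$ be the lens space given by $n$-surgery on the unknot, where $n>0$, and let $\ka$ be a meridian of the unknot. By \cite[Lemma 3.1]{CG}, a one-dimensional representation sending $\ka$ to $e^{2\pi i\theta}$, with $0<\theta<1$, has $\rho$-invariant $\varepsilon(2n\theta(1-\theta)-1)$. Here the sign $\varepsilon$ depends only on the orientation of $M$. Every representation $\al\co\pi_1(M)\to U(2)$ is a sum of two one-dimensional ones, so
\begin{equation}\label{eq-lens}
\big|\rho(M,\al)-2\varepsilon n\,c(\al(\ka))\big|\leq2 .
\end{equation}

\subsection{The effect of twisting}
We use the notation of Section~\ref{subsec-twisting}.

\begin{lemma}\label{lem-growth}
Suppose that $q\geq 4$ is a power of 2 dividing every $N_k$. Let $\al\co\pi_1(Y(N))\to G_q$ and $\al'\co\pi_1(Y)\to G_q$ agree on $E$. Then there are signs $\varepsilon_k$ such that
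\[
\Big|\rho(Y(N),\al)-\rho(Y,\al')-\sum_{k=1}^r2\varepsilon_kN_k\big(c(\al(\ka_k))-c(\al(f\ka_k))\big)\Big|\leq12r .
\]
\end{lemma}

\begin{proof}
Let $T$ be one of the $2r$ solid tori $V_k$ and $fV_k$, let $T'$ be the solid torus that replaces it, and put $M_T=T'\cup-T$. By \eqref{eq-slopes}, $M_T$ is $N_k$-surgery on the unknot, up to orientation, and the core of $T$ is a meridian of that unknot. The map $f$ gives an orientation reversing diffeomorphism from $M_{V_k}$ to $M_{fV_k}$ which respects the cores. So the signs in \eqref{eq-lens} for these two lens spaces are opposite. Call them $\varepsilon_k$ and $-\varepsilon_k$.

Form a 4-manifold $Z$ by gluing each $M_T\times[0,1]$ to $Y\times[0,1]$ along $T\times\{1\}$. Then
\[
\partial Z=Y(N)\sqcup-Y\sqcup\bigsqcup\nolimits_T-M_T .
\]
The group $\pi_1(Z)$ is the quotient of $\pi_1(Y)$ by the $N_k$-th powers of the cores. So $\al'$ extends over $Z$, and the extension restricts to $\al$ on $Y(N)$.

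By the Mayer--Vietoris sequence, the quotient of $H_2(Z)$ by the images of $H_2(Y)$ and the $H_2(M_T)$ embeds in $\bigoplus_TH_1(T)$. This sum has dimension $2r$ with ordinary coefficients, and at most $4r$ with twisted coefficients. Classes from the boundary lie in the radical of the intersection form, so $|2\si(Z)-\si(Z;\al)|\leq8r$. Now apply \eqref{eq-APS} to $Z$, and apply \eqref{eq-lens} to each of the $2r$ lens spaces.
\end{proof}

\subsection{Mod 2 ribbon balls}
\begin{definition}
A rational homology 4-ball $W$ is \textit{mod 2 ribbon} if the map $H_1(\partial W;\FF)\to H_1(W;\FF)$ is surjective.
\end{definition}

A rational homology ball with a handle decomposition of index at most 2 is mod 2 ribbon.

\begin{lemma}\label{lem-ribbon}
Let $W$ be mod 2 ribbon, with boundary $Y$.
\begin{enumerate}
\item The group $H_2(W;\ZZ)$ has odd order, the map $H(Y)\to H(W)$ is onto, and $|H(Y)|=|H(W)|^2$.
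\item Every $\al\co\pi_1(W)\to G_q$ satisfies $|\rho(Y,\al)|\leq2+2\dim H_1(Y;\FF)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The finite group $H_1(W,Y;\ZZ)$ has odd order, so $H(Y)\to H(W)$ is onto. By duality and the universal coefficient theorem, $H_2(W;\ZZ)$ has the same order as $H_1(W,Y;\ZZ)$, and $H_2(W,Y;\ZZ)$ has the same order as $H_1(W;\ZZ)$. The 2-primary part of the exact sequence of the pair now gives (1).

Let $\zeta$ generate $\mu_q$. The matrices in $G_q$ have entries in $\ZZ[\zeta]$, and $\ZZ[\zeta]/(1-\zeta)=\FF$. The reduction of $\al$ modulo $1-\zeta$ takes values in $\{I,\sX\}$, so it is an extension of one trivial one-dimensional representation by another. The ranks of the boundary maps in a cellular chain complex cannot increase under reduction. The twisted Betti numbers therefore satisfy
\[
b_i(W;\al)\leq2\dim H_i(W;\FF).
\]
Since $H_3(W;\FF)\cong H^1(W,Y;\FF)=0$, we get $b_3=b_4=0$ and $b_1\leq2\dim H_1(Y;\FF)$. The twisted Euler characteristic is $2$, so $b_2\leq2+b_1$. As $\si(W)=0$, statement (2) follows from \eqref{eq-APS}.
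\end{proof}

\section{Main results}\label{section-main}
In this section, we prove the following theorem and use it to disprove Conjecture~\ref{conj-ribbon}.

\begin{theorem}\label{thm-main}
There are infinitely many non-split alternating links $L$ with five components such that $\Si(L)$ bounds a rational homology ball, but does not bound one that is mod 2 ribbon.
\end{theorem}

The links are constructed in Section~\ref{subsec-construction}. In Section~\ref{subsec-characters} we determine the characters of a hypothetical mod 2 ribbon ball, and in Section~\ref{subsec-twodim} we show that no such ball exists. Section~\ref{subsec-consequences} draws the consequences.

\subsection{Construction of the links}\label{subsec-construction}
We twist twice. The first round fixes the homology, and the second makes the signatures large.

Start with the unlink $L^0$ of Example~\ref{ex-circles}, and twist its diagram with all parameters equal to $2^7$. Call the result $L^1$, and put $Y^1=\Si(L^1)$. By Lemma~\ref{lem-twisting}, $L^1$ is an antipodal link with five components and non-zero determinant, and $H_1(Y^1;\ZZ/2^7)\cong(\ZZ/2^7)^4$. In particular, $|H(Y^1)|\geq2^{28}$. Fix a power $q$ of 2 such that $q/2$ annihilates $H(Y^1)$.

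For every element of every coset $C_{ij}\subseteq H(Y^1)$, use Lemma~\ref{lem-arcs} to choose an arc whose lift represents it. By general position, we may assume that these arcs avoid $0$ and $\infty$ and have disjoint embedded images in $\RP^2\times(0,\infty)$. An ambient isotopy of this manifold shrinks them to short radial segments, and puts $L^1/\tau$ in general position with a crossing at each segment. Lifting the isotopy, we obtain a new antipodal diagram $D^1$ of $L^1$, which need not be alternating. If its crossings are labelled as in Section~\ref{subsec-twisting}, then every element of every $C_{ij}$ is represented by one of the curves $\ka_1,\dots,\ka_r$, suitably oriented.

There are only finitely many homomorphisms $\al'\co\pi_1(Y^1)\to G_q$. Put
\[
C=12r+10+\max_{\al'}|\rho(Y^1,\al')|,
\]
and choose multiples $N_1,\dots,N_r$ of $q$ such that
\begin{equation}\label{eq-rapid}
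N_k>q^2\,(C+N_1+\dots+N_{k-1}), \qquad k=1,\dots,r.
\end{equation}
Let $L$ be the link with diagram $D^1(N)$, and let $Y=\Si(L)$. By Lemma~\ref{lem-twisting}, $L$ is a non-split alternating antipodal link with five components.

\begin{lemma}\label{lem-homology}
The group $H(Y)$ is generated by four elements, has order at least $2^{28}$, and is annihilated by $q/2$. Every element of every coset $C_{ij}\subseteq H(Y)$ is represented by some $\ka_k$, suitably oriented.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-twisting}(2), $H(Y)/qH(Y)\cong H(Y^1)$. This group is annihilated by $q/2$, so $H(Y)$ has no cyclic summand of order $q$ or more. Hence $H(Y)\cong H(Y^1)$, by an isomorphism preserving the classes $[\ka_k]$. In both manifolds, $\ka_k$ is the lift of an arc joining the same pair of components, so the isomorphism preserves each coset $C_{ij}$. The number of generators is given by Lemma~\ref{lem-arcs}(2).
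\end{proof}

\subsection{The characters of a ribbon ball}\label{subsec-characters}
Suppose, for a contradiction, that $Y$ bounds a mod 2 ribbon ball $W$. We use the same symbol for a function on $\pi_1(W)$ and for its pullback to $\pi_1(Y)$. By Lemmas~\ref{lem-ribbon}(1) and~\ref{lem-homology}, the characters of $W$ take values in $\mu_q$, and they form a subgroup of order $|H(Y)|^{1/2}$ in the group of characters of $Y$.

\begin{lemma}\label{lem-balance}
Let $f$ be either lift of $\tau$, and let $\al\co\pi_1(W)\to G_q$ be a homomorphism. Then $c(\al(\ka_k))=c(\al(f\ka_k))$ for every $k$. In particular, if $\al(\ka_k)=aI$ and $\al(f\ka_k)=a'I$, then $a'=a^{\pm1}$.
\end{lemma}

\begin{proof}
Put $\de_k=c(\al(\ka_k))-c(\al(f\ka_k))$. Then $q^2\de_k\in\ZZ$ and $|\de_k|\leq\frac12$. Lemma~\ref{lem-ribbon}(2) gives $|\rho(Y,\al)|\leq10$. Together with Lemma~\ref{lem-growth}, this yields
\[
\Big|\sum_{k=1}^r2\varepsilon_kN_k\de_k\Big|\leq C .
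\]
If $k$ were the largest index with $\de_k\neq0$, we would have $2N_k/q^2\leq C+N_1+\dots+N_{k-1}$, contrary to \eqref{eq-rapid}. The last statement holds because $\theta(1-\theta)$ determines the set $\{\theta,1-\theta\}$.
\end{proof}

Next, we remove the ambiguity in the exponent. The group $H(W)$ is generated by four elements and has order at least $2^{14}>8^4$. So $W$ has a character $\chi$ of order at least $16$. Applying Lemma~\ref{lem-balance} to $\chi I$, and using Lemma~\ref{lem-homology}, we find that
\begin{equation}\label{eq-pm}
\chi(f_*h)=\chi(h)^{\pm1}\qquad\text{for all $i,j$ and all } h\in C_{ij}.
\end{equation}
In particular, $2H(Y)=C_{11}$ is the union of the subgroup on which the positive sign holds and the subgroup on which the negative sign holds. A group is never the union of two proper subgroups, so one sign holds throughout. By Lemma~\ref{lem-arcs}(1), the two lifts of $\tau$ act on $H(Y)$ with opposite signs. We now fix $f$ to be the lift for which
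\begin{equation}\label{eq-plus}
\chi(f_*h)=\chi(h)\qquad\text{for all } h\in2H(Y),
\end{equation}
and we base $Y$ and $W$ at a fixed point of $f$.

Call $h\in H(Y)$ \textit{generic} if $\chi(h)^4\neq1$. The non-generic elements form a subgroup, which does not contain $2H(Y)$ since $\chi^8\neq1$. Consequently, the generic elements of $2H(Y)$ generate $2H(Y)$, and every coset $C_{ij}$ contains a generic element.

\begin{lemma}\label{lem-scalar}
Suppose that $[\ka_k]$ is generic. If $\al\co\pi_1(W)\to G_q$ satisfies $\al(\ka_k)=aI$ and $\al(f\ka_k)=a'I$, then $a'=a$.
\end{lemma}

\begin{proof}
Let $h=[\ka_k]$ and $b=\chi(h)$. If $\chi(f_*h)=b^{-1}$, then \eqref{eq-plus} applied to $2h$ gives $b^4=1$, which is excluded. So $\chi(f_*h)=b$ by \eqref{eq-pm}. Applying Lemma~\ref{lem-balance} to $\al$ and to $\chi\al$, we obtain $a'=a^{\pm1}$ and $a'b=(ab)^{\pm1}$. If $a'\neq a$, then both exponents are negative, and so $b^2=1$. This is also excluded.
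\end{proof}

\begin{lemma}\label{lem-characters}
The characters of $W$ are exactly the invariant characters of $Y$. In particular, restriction gives an isomorphism $H^1(W;\FF)\cong H^1(Y;\FF)$.
\end{lemma}

\begin{proof}
Let $\psi$ be a character of $W$. By Lemmas~\ref{lem-homology} and~\ref{lem-scalar}, $\psi(f_*h)=\psi(h)$ for every generic element $h$ of every $C_{ij}$. These elements generate $H(Y)$ by Lemma~\ref{lem-arcs}(3), so $\psi$ is invariant. We have found $|H(Y)|^{1/2}$ invariant characters, and Theorem~\ref{thm-obstruction}(1) says that there are no others. The last statement follows because the invariant classes $x_i$ span $H^1(Y;\FF)$.
\end{proof}

\subsection{Two-dimensional representations}\label{subsec-twodim}
The next lemma is a case of Schur's principle that projective representations lift when the second homology vanishes.

\begin{lemma}\label{lem-lift}
For all $x,y\in H^1(W;\FF)$, there is a function $u\co\pi_1(W)\to\mu_q$ such that
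\begin{equation}\label{eq-cochain}
u(\ga\ga')=(-1)^{y(\ga)x(\ga')}\,u(\ga)\,u(\ga')\qquad\text{for all } \ga,\ga'.
\end{equation}
For any such $u$, the formula $\al(\ga)=u(\ga)\,\sX^{x(\ga)}\sZ^{y(\ga)}$ defines a homomorphism $\pi_1(W)\to G_q$ of type $(x,y)$.
\end{lemma}

\begin{proof}
The sign in \eqref{eq-cochain} is a 2-cocycle with values in $\mu_2$, and we must show that its class dies in $H^2(\pi_1(W);\mu_q)$. For any finite abelian 2-group $A$, there is a natural injection
\[
H^2(\pi_1(W);A)\hookrightarrow H^2(W;A)\cong\Ext(H(W),A),
\]
where the isomorphism holds because $H_2(W;\ZZ)$ has odd order. A cyclic summand of $H(W)$ of order $m$ contributes $A/mA$ to the last group. Since $m$ divides $q/2$, the element $-1$ is an $m$-th power in $\mu_q$. So the map $\Ext(H(W),\mu_2)\to\Ext(H(W),\mu_q)$ is zero, as required. The last statement follows from $\sZ\sX=-\sX\sZ$.
\end{proof}

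We measure the failure of $\al$ to be invariant by the function
\[
\pi_1(Y)\to\mu_q,\qquad \ga\mapsto u(f_*\ga)/u(\ga).
\]
Since $x$ and $y$ are invariant, \eqref{eq-cochain} shows that this function is a character of $Y$. Two choices of $u$ differ by a character of $W$, which is invariant by Lemma~\ref{lem-characters}. So the function depends only on $x$ and $y$, and we denote it by $z(x,y)$.

If $u$ and $u'$ solve \eqref{eq-cochain} for $(x,y)$ and $(x',y)$, then $uu'$ solves it for $(x+x',y)$. The same holds in the second variable, so $z$ is bilinear. In particular $z(x,y)$ has order at most 2, and from now on we regard it as an element of $H^1(Y;\FF)$, written additively. When $x=y$, we may take $u(\ga)$ to be $1$ if $x(\ga)=0$ and $\sqrt{-1}$ otherwise. This shows that $z(x,x)=0$, and hence that $z$ is symmetric.

\begin{lemma}\label{lem-inner}
There are $\ell_1,\dots,\ell_5\in\FF$ such that $z(x_i,x_j)=\ell_ix_j+\ell_jx_i$ for all $i\neq j$.
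\end{lemma}

\begin{proof}
Fix $i\neq j$, and let $u$ and $\al$ be given by Lemma~\ref{lem-lift} for the pair $(x_i,x_j)$. Let $s,t\notin\{i,j\}$, and choose a curve $\ka_k$ representing a generic element $h\in C_{st}$. Both $x_i$ and $x_j$ vanish on $h$ and on $f_*h$, so $\al(\ka_k)$ and $\al(f\ka_k)$ are scalar matrices. They are equal by Lemma~\ref{lem-scalar}, which means that $z(x_i,x_j)$ vanishes on $h$.

Write $z(x_i,x_j)=\sum_m c_mx_m$. We have just shown that $c_s=c_t$ for all $s,t\notin\{i,j\}$. Since $\sum_mx_m=0$, it follows that
\[
z(x_i,x_j)=\ell_{ij}x_j+\ell_{ji}x_i
\]
for unique $\ell_{ij},\ell_{ji}\in\FF$. This notation is consistent because $z$ is symmetric. Now fix $i$ and sum over $j\neq i$. As $\sum_{j\neq i}x_j=x_i$, we get
\[
0=z(x_i,x_i)=\sum_{j\neq i}\ell_{ij}x_j+\Big(\sum_{j\neq i}\ell_{ji}\Big)x_i .
\]
By Lemma~\ref{lem-arcs}(2), all coefficients in this relation are equal. So $\ell_{ij}$ does not depend on $j$.
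\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $L$ and $Y$ be as in Section~\ref{subsec-construction}. By Theorem~\ref{thm-ball}, $Y$ bounds a rational homology ball.

Suppose that $Y$ bounds a mod 2 ribbon ball $W$. Among the five elements $\ell_1,\dots,\ell_5$ of $\FF$ given by Lemma~\ref{lem-inner}, three are equal, say $\ell_i=\ell_j=\ell_k=\ell$. Put $x=x_i+x_j$ and $y=x_i+x_k$. Then
\begin{align*}
z(x,y)&=z(x_i,x_k)+z(x_i,x_j)+z(x_j,x_k)\\
&=\ell\,\big((x_i+x_k)+(x_i+x_j)+(x_j+x_k)\big)=0 .
\end{align*}
Hence the homomorphism $\al\co\pi_1(W)\to G_q$ of type $(x,y)$ provided by Lemma~\ref{lem-lift} restricts to an invariant homomorphism on $\pi_1(Y)$. Theorem~\ref{thm-obstruction}(2) gives $\al_*[Y]\neq0$ in $H_3(G_q;\ZZ)$. On the other hand, $\al_*[Y]=0$ because $\al$ extends over $W$. This contradiction shows that $W$ does not exist.

Finally, the parameters $N_k$ can all be taken arbitrarily large. Some crossing $e_k$ of $D^1$ involves two different components, so it is not nugatory. The black Tait graph of $D^1(N)$ then has $N_k+\eta_k$ parallel edges that are not loops, and so $\det(L)\geq N_k-1$. The construction therefore produces infinitely many links.
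\end{proof}

\subsection{Failure of the ribbon conjecture}\label{subsec-consequences}

\begin{corollary}\label{cor-conjecture}
Conjecture~\ref{conj-ribbon} is false. More precisely, let $K$ be any alternating knot, possibly the unknot, and let $L$ be one of the links of Theorem~\ref{thm-main}. Then $\La(K\#L)$ is isometric to a cubiquitous sublattice of some $\La(K)\oplus\ZZ^n$, but there is no ribbon cobordism from $\Si(K)$ to $\Si(K\#L)$.
\end{corollary}

\begin{proof}
By Theorems~\ref{thm-GJ} and~\ref{thm-main}, $\La(L)$ has a cubiquitous embedding in some $\ZZ^n$. A Tait graph of $K\#L$ is a one-point union of Tait graphs of $K$ and $L$. So $\La(K\#L)=\La(K)\oplus\La(L)$, and this is cubiquitous in $\La(K)\oplus\ZZ^n$.

Put $M=\Si(K)$ and $Y=\Si(L)$, and suppose that $U$ is a ribbon cobordism from $M$ to $M\#Y$. Since $K$ is a knot, $M$ is an $\FF$-homology sphere, so $H_1(Y;\FF)$ surjects onto $H_1(U;\FF)$. Remove from $U$ a neighbourhood of an arc joining its two ends. The result is a rational homology ball with the same fundamental group and with boundary $-M\#M\#Y$. Now $-M\#M$ bounds the product of a punctured copy of $M$ with an interval, which is an $\FF$-homology ball. Glue this ball on along the punctured copy of $-M\#M$ in the boundary. The gluing changes neither rational nor mod 2 homology, so it produces a mod 2 ribbon ball bounded by $Y$. This contradicts Theorem~\ref{thm-main}.
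\end{proof}

\begin{remark}
A link of non-zero determinant is called \textit{$\chi$-slice} if it bounds a surface in $D^4$ of Euler characteristic one with no closed components. The double cover of $D^4$ branched over such a surface is a rational homology ball \cite[Proposition 2.6]{DO}. It is mod 2 ribbon: the argument of Lemma~\ref{lem-arcs} shows that its mod 2 first homology is generated by one class for each pair of components of the surface, and these classes come from the boundary. So the manifolds of Theorem~\ref{thm-main} are not the branched double covers of any $\chi$-slice links. In particular, no mutant of $L$ is $\chi$-slice.
\end{remark}

Our proof needs five components in order to find three indices with the same value of $\ell_i$. Theorem~\ref{thm-ball} applies equally to antipodal knots, which are the strongly positive amphichiral knots, but their branched double covers have no mod 2 homology.

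\begin{question}
Is there an alternating knot whose branched double cover bounds a rational homology ball, but none without 3-handles?
\end{question}

Condition \eqref{eq-rapid} makes our examples very large. The smallest natural candidate is the 20-crossing link obtained by making the diagram of Example~\ref{ex-circles} alternating. It is antipodal, so its branched double cover bounds a rational homology ball.

\begin{question}
Does the branched double cover of this link bound a mod 2 ribbon ball?
\end{question}

Theorem~\ref{thm-main} shows that any proof of \cite[Conjecture 2]{GO} has to use balls with 3-handles. It is natural to ask whether those of Section~\ref{section-quotient} are enough.

\begin{question}
Suppose that $\La(L)$ is cubiquitous. Is there a ribbon cobordism to $\Si(L)$ from a connected sum of branched double covers of antipodal links?
\end{question}

\end{document}
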